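\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[First integrals of hard-core gases]
{Hard-core gases: Analytic non-integrability for arbitrary forces and containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the analytic conservation laws of a gas of $N>d$ elastic balls in a container in $\R^d$, $d\geq2$. The masses and radii are arbitrary, and the balls move in an arbitrary real-analytic potential. We prove that on a fixed energy level every analytic first integral depends on the Noether momenta of the rigid symmetries of the system. The only assumptions are that the walls confine the gas and that enough triples of balls can touch. No genericity is required, and the theorem applies to gases which are not ergodic. For balls without forces we obtain the same conclusion for meromorphic integrals, at any density with connected collision graph, provided $2N\geq d+2$. Earlier theorems of Kozlov and Smirnov treat polynomial integrals of identical balls in a rectangular box without forces.
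\end{abstract}

\maketitle

\section{\bf Introduction and main results}

Consider $N$ balls with masses $m_i>0$, radii $r_i>0$ and centers $x_i\in\R^d$, $d\geq2$. A container restricts $x_i$ to an open set $D_i$. Write $q=(x_1,\dots,x_N)$, $v=(v_1,\dots,v_N)$ and $\rho_{ij}=|x_i-x_j|$. Call $q$ \emph{admissible} if $x_i\in D_i$ and $\rho_{ij}>r_i+r_j$ for all $i\neq j$. The balls collide elastically with each other and with the walls. Between collisions they move with the Hamiltonian
$$
H=\tfrac12\sum m_i|v_i|^2+U(q),
$$
where $U$ is real-analytic in a neighborhood of the closure of the admissible set. Thus $U$ may include external fields, Newton, Coulomb or Lennard-Jones interactions, and many-body forces. We fix an energy $h$ and a connected component $Q$ of the set of admissible configurations with $U<h$. The phase space is the connected analytic manifold
$$
M=\{(q,v):\ q\in Q,\ H(q,v)=h\}.
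$$

Whether a gas can have conservation laws other than the classical ones is an old question of statistical mechanics. The theorems of Poincar\'e \cite{P} and Fermi \cite{F} concern perturbations of integrable systems in general position, and do not decide it for a given gas. Kozlov \cite{K1,K2} proposed to use the absence of additional integrals in place of the ergodic hypothesis. He also pointed out in \cite{K1} that analytic integrals are harder to exclude than polynomial ones.

For identical balls in a rectangular box with $U=0$, Kozlov \cite{K2} proved that in a dilute gas every integral polynomial in the momenta is a polynomial in the energy. Smirnov \cite{Sm} recently extended this to all densities at which the collision graph is connected. Conserved quantities of one-dimensional rods in a harmonic trap are studied in \cite{SDM}. Ergodicity, which excludes all additional integrals, is known for balls without forces on a torus (see \cite{Si,S2}) and for two balls in a box \cite{S1}. Those proofs rely on the billiard being semi-dispersing, a property which is lost in the presence of focusing walls or general forces. To our knowledge the problem of analytic integrals was open in this setting.

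\begin{example}\label{noether}
Let $\mathfrak e$ be the space of Killing fields of $\R^d$. The total linear and angular momenta form the function $\mu$ with values in $\mathfrak e^*$ and components
$$
\mu_\xi=\sum m_i\,v_i\cdot\xi(x_i),\qquad \xi\in\mathfrak e .
$$
Collisions between balls preserve $\mu$. Between collisions $\dot\mu_\xi=-\xi U$, where $\xi$ acts on all centers simultaneously. Let $\mathfrak k\subset\mathfrak e$ consist of the fields tangent to all walls that can be reached from $Q$, and put
$$
\mathfrak g=\{\xi\in\mathfrak k:\ \xi U=0\text{ on }Q\}.
$$
The functions $\mu_\xi$, $\xi\in\mathfrak g$, are first integrals.
\end{example}

We call a first integral $F$ \emph{classical} if
$$
dF\wedge d\mu_{\xi_1}\wedge\dots\wedge d\mu_{\xi_l}=0\quad\text{on }M
$$
for a basis $\xi_1,\dots,\xi_l$ of $\mathfrak g$. For $\mathfrak g=0$ this means that $F$ is constant.

The gas is \emph{confined} if the normals to the walls that can be reached from $Q$ span $\R^d$. A \emph{triple contact} is a boundary point of $Q$ at which one ball touches two others and nothing else touches. Precise definitions are in Section \ref{prelim}. We shall use the following condition:
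\begin{itemize}
\item[(C)] The balls can be numbered so that for every $k\geq3$ there is a triple contact formed by the $k$-th ball and two of the preceding balls.
\end{itemize}

\begin{theorem}\label{main}
Let $N>d\geq2$, and let the gas be confined and satisfy {\rm(C)}. Then every analytic first integral on $M$ is classical.
\end{theorem}

The hypotheses hold for small balls. In the two corollaries below we assume that $N>d$ and that $h$ exceeds the supremum of $U$ over the admissible set. We also assume that the balls fit strictly inside the container as a straight row of touching balls, and we let $Q$ be the component adjacent to such a row. If the boundary of the container is smooth, the radii are assumed smaller than the width of a tubular neighborhood of it.

\begin{corollary}\label{nosym}
Let the container be a convex polytope, or let it be bounded by a closed connected analytic hypersurface with a finite symmetry group. Then, for every potential $U$, all analytic first integrals on $M$ are constant.
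\end{corollary}

\begin{corollary}\label{round}
Let the container be a round ball in $\R^3$, and let $U$ depend only on the mutual distances. Then every analytic first integral on $M$ is functionally dependent on the angular momentum vector. If uniform gravity is added, it is dependent on the vertical component of this vector.
\end{corollary}

Without forces we need neither triple contacts nor any regularity at the boundary of $Q$. The \emph{collision graph} has the balls as vertices, two of them being joined if they can collide.

\begin{theorem}\label{free}
Let $U=0$, $d\geq2$ and $2N\geq d+2$. Suppose that the gas is confined and its collision graph is connected. Then every meromorphic first integral on $M$ is classical.
\end{theorem}

For $U=0$ an integral polynomial in the momenta is a polynomial in $(q,v)$, see \cite{K2,Sm}. So Theorem \ref{free} contains the results on gases of these two papers in the range $2N\geq d+2$. For $d\leq3$ and $N\geq2$ this range omits only two balls in $\R^3$, a case we do not treat.

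\begin{example}\label{sharp}
Theorem \ref{main} is false for $C^\infty$ integrals, so it cannot be deduced from ergodicity. Take $m_i=1$, $D_i=(-1,1)^d$ and $U=\frac12\sum|x_i|^2$. Choose $a_1<\dots<a_N<1$ close to $1$ and let $h=\sum a_i^2$. For small radii the hypotheses of the theorem hold, with $\mathfrak g=0$, on the component in which the balls can move along concentric circles of radii $a_i$. Motions near these have no collisions. Hence a bump function of the quantities $\frac12(|v_i|^2+|x_i|^2)$ and $|x_i\wedge v_i|^2$, supported near the values $a_i^2$ and $a_i^4$, is a non-constant smooth integral. Confinement is needed too: if the walls are removed, the energy of the center of mass is a non-classical analytic integral.
\end{example}

Both proofs expand the reflection law at a degenerate collision and then continue the resulting identity analytically over the phase space. For Theorem \ref{free} the collision is a grazing one. Expansion at grazing, followed by continuation to a singular point, is a technique of Tabachnikov \cite{T} and of Bialy, Mironov and Shalom \cite{BM,BMS} for planar billiards. For Theorem \ref{main} we use triple contacts. They form an edge of $Q$ whose dihedral angle varies along the edge. We show that this variation obstructs a non-classical integral at every order of its Taylor series, whatever the forces are.

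\section{Preliminary notions and results}\label{prelim}

Gradients, reflections and orthogonality in $\R^{Nd}$ refer to the product $\langle v,v'\rangle=\sum m_iv_i\cdot v_i'$. A dot denotes the derivative along the equations $\dot q=v$, $\dot v=-\nabla U$. Let $\E\supset M$ be the manifold of all states with $H=h$ and $v\neq0$, with no constraint on $q$ other than lying in the domain of $U$.

\subsection{Boundary points and first integrals}
Let $q_0\in\partial Q$ and $U(q_0)<h$. We say that $q_0$ is
\begin{itemize}
\item a \emph{wall point} if near $q_0$ the set $Q$ is given by one condition $x_i\in D_i$, and $D_i$ is locally one side of a $C^1$ hypersurface;
\item a \emph{contact} of $i,j$ if near $q_0$ the set $Q$ is given by $\rho_{ij}>r_i+r_j$;
\item a \emph{triple contact} of three balls if near $q_0$ the set $Q$ is given by two such inequalities, for two of the three pairs.
\end{itemize}
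Contacts define the edges of the collision graph. A wall point determines a \emph{wall element} $(x,n)$, where $x=x_i$ and $n$ is a unit normal to $\partial D_i$. The space $\mathfrak k$ is defined by the equations $\xi(x)\cdot n=0$ for all wall elements. Confinement means that the vectors $n$ span $\R^d$, that is, $\mathfrak k$ contains no non-zero translation.

\begin{remark}\label{conf}
Suppose that the $D_i$ are bounded and piecewise smooth, and that $U<h$ on the closure of the admissible set. Then the gas is confined. Indeed, translate a generic configuration along a given vector $e\neq0$ until it leaves $Q$. It leaves through a wall point with $n\cdot e\neq0$.
\end{remark}

A function is \emph{meromorphic} if it is locally a quotient of real-analytic functions. An identity between meromorphic functions which holds on a non-empty open subset of $M$ holds on all of $M$. We use this throughout.

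\begin{definition}
A meromorphic function $F$ on $M$ is a \emph{first integral} if the following conditions hold:

1. $\dot F=0$.

2. At every transversal reflection at a wall point or a contact, $F$ has equal values on the incoming and outgoing arcs, whenever it is analytic along both.

The integral is \emph{analytic} if it extends analytically to a neighborhood of the closure of $M$ in $\E$.
\end{definition}

The set where a first integral fails to be analytic is closed, nowhere dense and invariant under the motion between collisions.

\subsection{Equivalent pairs}
Let $R_{ij}$ be the analytic involution of $M$ which fixes $q$ and reflects $v$ in the hyperplane orthogonal to $\nabla\rho_{ij}(q)$. It is the collision law, applied at an arbitrary distance. Consider also the vector fields
$$
\Omega_{ij,kl}=\big(\langle v,\nabla\rho_{ij}\rangle\nabla\rho_{kl}-\langle v,\nabla\rho_{kl}\rangle\nabla\rho_{ij}\big)\cdot\partial_v .
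$$
They rotate $v$ in the plane of the two gradients and are tangent to $M$. Given $F$, we call the pairs $ij$ and $kl$ \emph{equivalent}, and write $ij\sim kl$, if $\Omega_{ij,kl}F=0$ on $M$.

This is an equivalence relation. To see it, extend $F$ to be homogeneous of degree $0$ in $v$. The relation then says that the quotient $(\nabla\rho_{ij}\cdot\partial_vF)/\langle v,\nabla\rho_{ij}\rangle$ is the same for both pairs.

\subsection{Coordinates adapted to three balls}\label{coord}
We work near a configuration at which $x_1,x_2,x_3$ are not collinear. Put
$$
y_1=\rho_{12}-r_1-r_2,\qquad y_2=\rho_{23}-r_2-r_3,
$$
and let $\psi$ be the angle of the triangle $x_1x_2x_3$ at $x_2$. Then
\begin{equation}\label{gram}
|\nabla y_1|^2=\frac1{m_1}+\frac1{m_2},\quad
|\nabla y_2|^2=\frac1{m_2}+\frac1{m_3},\quad
g:=\langle\nabla y_1,\nabla y_2\rangle=\frac{\cos\psi}{m_2}.
\end{equation}
Let $\Pi$ be the plane spanned by $\nabla y_1,\nabla y_2$, and let $W_3$ be the three-dimensional space spanned by $\Pi$ and $\nabla\rho_{13}$. Choose an analytic orthonormal frame $e_1,\dots,e_{Nd}$ with $e_1,e_2\in\Pi$ and $e_3\in W_3$, such that $e_1$ bisects the angle between $\nabla y_1$ and $\nabla y_2$. The functions $y_1,y_2,g$ are coordinates on the space of triangles, so $\nabla g\in W_3\setminus\Pi$. In other words,
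\begin{equation}\label{dg}
dg(e_3)\neq0,\qquad dg(e_j)=0\quad(j\geq4).
\end{equation}

Identify $\Pi$ with $\mathbb C$ by means of $e_1,e_2$. The two lines $\Pi\cap\ker dy_a$ are then $e^{\pm i\varphi}\R$, where
\begin{equation}\label{angle}
\cos2\varphi=-\frac{g}{|\nabla y_1||\nabla y_2|},\qquad 0<\varphi<\frac\pi2.
\end{equation}
Write
$$
v=\eta+p\,e_3+\sum_{j\geq4}u_je_j,\qquad \eta=|\eta|e^{i\theta}\in\Pi,\qquad b=(q,u).
$$
The states of $\E$ with given $b$ form the two-dimensional sphere
$$
|\eta|^2+p^2=\sigma(b)^2:=2(h-U(q))-|u|^2 .
$$
We consider only those $b$ for which $\sigma>0$. Away from the poles $\eta=0$, the functions $(b,p,\theta)$ are coordinates on $\E$.

\begin{lemma}\label{dots}
\begin{enumerate}
\item If $f=f(b)$, then $\dot f$ is an affine function of $(\eta,p)$ with coefficients depending on $b$.
\item There is a nowhere vanishing function $\kappa(q)$ such that for every $B=B(b,p)$
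$$
\dot B=\kappa\,|\eta|^2\,\partial_pB\,\cos2\theta+\dots,
$$
where the omitted terms form a trigonometric polynomial of degree at most $1$ in $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-degenerate triangle is infinitesimally rigid. Therefore $W_3^\perp$ has a local frame of Killing fields $\zeta_l$ of $\R^{Nd}$: rigid motions of the three balls and translations of the other balls. The momenta $\langle v,\zeta_l\rangle$ are functions of $b$, and their time derivatives $-dU(\zeta_l)$ depend only on $q$. These momenta and $q$ can replace $b$ as coordinates. Since $\dot q=v$ is affine in $(\eta,p)$, item (1) follows.

Next, $\dot p=\langle v,\nabla_ve_3\rangle-dU(e_3)$ is a polynomial in $\eta$ with quadratic part $K(\eta,\eta)=\langle\eta,\nabla_\eta e_3\rangle$. Differentiating $\langle\nabla y_a,e_3\rangle=0$, we find that the symmetric bilinear form $K$ satisfies
$$
K(\nabla y_a,\nabla y_{a'})=-\tfrac12\,d\langle\nabla y_a,\nabla y_{a'}\rangle(e_3).
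$$
By (\ref{gram}) and (\ref{dg}), the quadratic form $K$ is non-zero and vanishes on $\nabla y_1$ and $\nabla y_2$. These vectors have the directions $\sin\varphi\pm i\cos\varphi$. Hence $K(\eta,\eta)=\kappa|\eta|^2(\cos2\theta+\cos2\varphi)$ with $\kappa\neq0$. Together with item (1) this gives item (2).
\end{proof}

\begin{lemma}\label{closure}
Let $F$ be a meromorphic first integral and let $i,j,k$ be distinct. If $ij\sim jk$, then $ij\sim ik$.
\end{lemma}

\begin{proof}
Let $(i,j,k)=(1,2,3)$. The field $\Omega_{12,23}$ is a non-zero multiple of $\partial_\theta$, so near a generic point $F$ is a function of $(b,p)$. The second harmonic in $\dot F=0$ gives $\partial_pF=0$. Thus $F$ is locally a function of $b$, and $\Omega_{12,13}$ preserves $b$.
\end{proof}

\subsection{Collective integrals}
Let $X$ be the center of mass and $\Phi=(X,\mu)$. We shall see that for $2N\geq d+2$ the map $\Phi$ is a submersion at generic points of $\E$. We call $F$ \emph{collective} if the exterior product of $dF$ with the differentials of all components of $\Phi$ vanishes on $M$. The next two propositions are proved in Section \ref{props}. In both of them we assume that
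\begin{equation}\label{cases}
\text{either } N>d,\qquad\text{or } U=0\text{ and }2N\geq d+2 .
\end{equation}

\begin{proposition}\label{collective}
Let $N\geq3$ and let $F$ be a meromorphic first integral for which all pairs are equivalent. Then $F$ is collective.
\end{proposition}

\begin{proposition}\label{walls}
Let $F$ be a collective meromorphic first integral of a confined gas. Suppose that for every $i$ there is $j\neq i$ with $F\circ R_{ij}=F$. Then $F$ is classical.
\end{proposition}

\subsection{Free motion in a wedge}
We need two facts about the transport equation in the plane. They are proved in Section \ref{lemmas}. For $z\in\mathbb C$ put
$$
E_0=e^{i\theta}\partial_z+e^{-i\theta}\partial_{\bar z},\qquad \ell_0=\operatorname{Im}(\bar ze^{i\theta}).
$$
Let $G(z,\theta)$ be a real homogeneous polynomial in $z,\bar z$ whose coefficients are smooth $2\pi$-periodic functions of $\theta$. We call $G$ \emph{specular} if, for both signs,
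$$
G(z,\theta)=G(z,\pm2\varphi-\theta)\qquad\text{for } z\in e^{\pm i\varphi}\R .
$$

\begin{lemma}\label{wedge}
Let $\varphi/\pi$ be irrational.
\begin{enumerate}
\item If $G$ is specular of degree $k$ and $E_0G=0$, then $G=c\,\ell_0^k$ for a constant $c$, and $c=0$ if $k$ is odd.
\item Let $k\geq0$ be even and let $G$ be specular of degree $k+1$. Suppose that
$$
E_0G=c\,\ell_0^k\cos2\theta+T,
$$
where $c$ is a real constant and $T$ is a trigonometric polynomial of degree at most $k+1$ in $\theta$. Then $c=0$.
\end{enumerate}
\end{lemma}

For independent variables $y,\dot y\in\R^2$ put
$$
E=\dot y\cdot\partial_y,\qquad \ell=y\wedge\dot y=y_1\dot y_2-y_2\dot y_1 .
$$

\begin{lemma}\label{unique}
Let $k\geq2$, and let $V$ be a polynomial homogeneous of degree $k+1$ in $y$ and of degree $k-1$ in $\dot y$. Suppose that
$$
EV=c\,\ell^k+\ell^{k-1}(y\wedge\Lambda\dot y)
$$
for a constant $c$ and a $2\times2$ matrix $\Lambda$. Then $V=\frac12\ell^{k-1}(y\wedge\Lambda y)$.
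\end{lemma}

\section{Hard balls without forces}\label{noforces}

In this section $U=0$ and $F$ is a non-constant meromorphic first integral.

\subsection{Grazing collisions}
Suppose that the balls $1,2$ are joined in the collision graph. Put $r=r_1+r_2$, $x=x_1-x_2$ and $w=v_1-v_2$. Complete $(x,w)$ to a coordinate system by the center of mass of the pair, its velocity, and the states of the other balls. Define the vector fields
$$
A=w\cdot\partial_x,\qquad Y=(Kx)\cdot\partial_x+(Kw)\cdot\partial_w,\qquad K=wx^T-xw^T .
$$
The field $A$ is the relative free flight. The field $Y$ rotates $x$ and $w$ in their common plane, in the direction of the motion, with angular velocity $|x\wedge w|$. Both fields are tangent to $\E$, and they commute with each other and with the free motion. All three flows preserve $|w|$ and the normalized impact parameter
$$
a=\frac{|x\wedge w|}{r|w|}.
$$

\begin{theorem}\label{pair}
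On $M$ we have $AF=YF=0$ and $F\circ R_{12}=F$.
\end{theorem}

For polynomial integrals of identical balls, the identity $AF=0$ was obtained in \cite{Sm} by a different argument, which continues $F$ to overlapping configurations.

\begin{proof}
\emph{Step 1: the collision as a flow.}
For an incoming state with $|x|=r$ and $0<a<1$ write $a=\cos\alpha$, $0<\alpha<\pi/2$. The free relative motion would leave the ball $|x|\leq r$ after the time $\tau=2r\sin\alpha/|w|$. At that moment it is in the reflected state rotated by $2\alpha$. So the collision is the time $\tau$ map of the field
\begin{equation}\label{interp}
\mathcal Y=A-\frac{\chi}{r^2}\,Y,\qquad \chi=\frac{\alpha}{\sin\alpha\cos\alpha}.
\end{equation}
The function $\chi$ is even in $\alpha$, so it is analytic in $a$ near $a=1$.

\emph{Step 2: invariance under this flow.}
Let $z_0$ be a state over a contact of $1,2$ with $w\neq0$ and $x\cdot w=0$. Its free trajectory lies in $M$ for small times $t\neq0$. Transporting $F$ by the free motion from times $-\epsilon$ and $\epsilon$, we get two meromorphic functions near $z_0$ in $\E$. They agree on $\{a>1\}$, where no collision occurs, and hence they coincide. This extends $F$ to a neighborhood of $z_0$.

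Write $F=(a-1)^jF_1/F_2$, where $F_1,F_2$ are analytic and do not vanish identically on $\{a=1\}$. Replacing $F$ by $1/F$ if necessary, we may take $j\geq0$. Then $F$ is analytic at a dense set of points of $\{a=1\}$. So after moving $z_0$ slightly we may assume that $F$ is analytic at $z_0$.

Every state $z$ near $z_0$ with $a<1$ is obtained from an incoming contact state by a short free flight. By Step 1, $F$ has equal values at the two ends of the $\mathcal Y$-orbit of $z$ of duration $\tau$. Suppose that $\mathcal YF\not\equiv0$, and write $\mathcal YF=(a-1)^l\Psi$ with $\Psi$ analytic and not identically zero on $\{a=1\}$. By Rolle's theorem $\Psi$ has a zero on each of these orbit segments. As $a\to1$ the segments shrink to points, and every point of $\{a=1\}$ near $z_0$ is such a limit. This contradicts the choice of $\Psi$. Hence
\begin{equation}\label{AY}
r^2AF=\chi\,YF\quad\text{near }z_0 .
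\end{equation}

\emph{Step 3: continuation to the opposite grazing direction.}
Suppose that $YF\not\equiv0$. Then $\Theta=r^2AF/YF$ is meromorphic on $M$ and equals $\chi$ on an open set. The function $c=a^2$ is meromorphic on $M$ too. Differentiating $\alpha=\Theta\sin\alpha\cos\alpha$ we obtain
\begin{equation}\label{ode}
2c(1-c)\,d\Theta=\big((2c-1)\Theta-1\big)\,dc,
\end{equation}
and this identity extends to all of $M$.

Take a generic state in $M$ and rotate $w$ in the plane spanned by $x,w$, keeping all other coordinates fixed. This gives a circle in $M$ on which $\Theta$ is meromorphic. Let $\vartheta$ be the oriented angle from $x$ to $w$. On the arc $|\vartheta|<\pi/2$ we use the signed coordinate $a=(|x|/r)\sin\vartheta$. Since $|x|>r$, its range contains the closed interval $[-1,1]$. On $(-1,1)$ equation (\ref{ode}) becomes
$$
\frac{d}{da}\Big(a\sqrt{1-a^2}\,\Theta\Big)=-\frac1{\sqrt{1-a^2}},
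\qquad\text{so}\qquad
a\,\Theta=\frac{\arccos a+C}{\sqrt{1-a^2}} .
$$
This function is meromorphic at $a=1$ only if $C=0$, and at $a=-1$ only if $C=-\pi$. The contradiction shows that $YF=0$. Then $AF=0$ by (\ref{AY}).

Finally, take any state in $M$ with $w\neq0$ and $x\cdot w=0$. For nearby states with $x\cdot w<0$, Step 1 with $|x|$ in place of $r$ represents $R_{12}$ as a composition of short flows of $A$ and $Y$ inside $M$. Hence $F\circ R_{12}=F$ on an open set, and so on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{free}}
Let $N\geq3$, and let $12$ and $23$ be edges of the collision graph. By Theorem \ref{pair}, $F$ is invariant under $R_{12}R_{23}$, which rotates $\eta$ through $\pm4\varphi(q)$. By (\ref{gram}) and (\ref{angle}), $\varphi/\pi$ is irrational on a dense subset of $Q$. Let $z$ be a state over this subset at which $F$ is analytic and $\eta\neq0$. The iterates of $z$ accumulate at $z$ along the orbit of $\Omega_{12,23}$, so $\Omega_{12,23}F(z)=0$. Thus $12\sim23$.

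Since the graph is connected, all its edges are equivalent. By Lemma \ref{closure} all pairs are equivalent, and by Proposition \ref{collective} the integral $F$ is collective.

If $N=2$, then $d=2$. Here $\dim M=7$ and $\Phi$ has generic rank $5$. The kernel of $d\Phi$ is generically spanned by $A$ and $Y$, so $F$ is again collective.

In both cases every ball belongs to an edge of the collision graph. By Theorem \ref{pair} we can apply Proposition \ref{walls}, and $F$ is classical. \qed

\section{Proof of Propositions \ref{collective}, \ref{walls} and Corollaries \ref{nosym}, \ref{round}}\label{props}

Let $m$ be the total mass and $P$ the total momentum. In Jacobi coordinates a state is $(X,P,\bx,\bv)$, where $\bx,\bv$ are canonically conjugate $d\times(N-1)$ matrices and
$$
\langle v,v\rangle=|P|^2/m+\tr\bv^T\bv,\qquad x_i=X+\bx c_i .
$$
The vectors $c_i\in\R^{N-1}$ are non-zero and affinely independent. So the matrices $(c_i-c_j)(c_i-c_j)^T$ span all symmetric matrices, and the gradients $\nabla\rho_{ij}$ span the space
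$$
W(q)=\{(0,\bx S):\ S=S^T\}.
$$
Up to a change of variables in the target, $\Phi=(X,P,L)$ with $L=\bx\bv^T-\bv\bx^T$.

Put $Z=(\bx\,|\,\bv)$. Call a state \emph{generic} if $\bx$ has maximal rank, $Z$ has rank $d$, and $\tr\bx^T\bv\neq0$. Condition (\ref{cases}) implies $2(N-1)\geq d$. Hence generic states are dense in $\E$, and also among the states with a prescribed value of one $x_i$.

\begin{lemma}\label{linear}
At a generic state the following holds.
\begin{enumerate}
\item The kernel of the linear map $v\mapsto\mu(q,v)$ is $W(q)$.
\item The kernel of $d\Phi$ in $\R^{2Nd}$ consists of the vectors
$$
\delta X=\delta P=0,\qquad\delta\bx=\bx C+\bv S',\qquad\delta\bv=\bx S-\bv C^T,
$$
where $S,S'$ are symmetric and $C$ is arbitrary. They span the same space as the Hamiltonian fields of the entries of $Z^TZ$.
\item For each $i$ the map $(x_i,\Phi)$ is a submersion on $\E$. If $N>d$, so is the map $(q,\mu)$.
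\end{enumerate}
\end{lemma}

\begin{proof}
We use the following fact. If a matrix $T$ with $d$ rows has maximal rank and $T^T\delta+\delta^TT=0$, then $\delta=KT$ for a skew-symmetric $K$. Indeed, $T$ is injective or surjective, and in both cases $\ker T\subset\ker\delta$. So $K$ is well defined on the image of $T$. It is skew-symmetric there and extends to $\R^d$.

With $T=\bx$ this shows that $W(q)^\perp$ consists of the infinitesimal rigid motions of $q$, which proves (1). With $T=Z$ it shows that $\ker d(Z^TZ)$ consists of the vectors $KZ$. These are the Hamiltonian fields of the components of $L$. Passing to symplectic complements gives (2).

Since $KZ\neq0$ for $K\neq0$, the differential $d\Phi$ is surjective on $\R^{2Nd}$. On its kernel $\delta x_i=\bx Cc_i+\bv S'c_i$ takes every value in the column space of $Z$, which is $\R^d$. If $N>d$, no non-zero Killing field vanishes at all the centers, so $v\mapsto\mu(q,v)$ is onto. Thus both maps in (3) are submersions on $\R^{2Nd}$. The variation $\delta\bv=\bx$ fixes $q$ and $\mu$, and changes $H$ at the rate $\tr\bx^T\bv\neq0$. So they remain submersions on $\E$.
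\end{proof}

\begin{proof}[Proof of Proposition \ref{collective}]
We work near a generic state at which $F$ is analytic. The affine spaces $\{q\}\times(v+W(q))$ foliate a neighborhood of it in $\R^{2Nd}$. The leaves meet $\E$ transversally in pieces of spheres of dimension at least $2$. The fields $\Omega_{ij,kl}$ span the tangent spaces of these spheres. Hence $F$ extends to an analytic function $\tilde F$ which is constant on the leaves.

By Lemma \ref{linear}(1), $\tilde F$ is a function of $q$ and of some of the $\mu_\xi$. Since $\dot q=v$ and $\dot\mu_\xi=-\xi U(q)$, the time derivative of $\tilde F$ is affine on every leaf. It vanishes on an open piece of a sphere, so it vanishes on the whole leaf.

Thus $\tilde F$ Poisson commutes with $H$ and with $\tr(S\bx^T\bx)$ for all symmetric $S$. By the Jacobi identity it commutes with their brackets, which are multiples of $\tr(S\bx^T\bv)$. Commutators of symmetric matrices span the skew-symmetric ones, so $\tilde F$ commutes with all entries of $\bx^T\bv$. Hence $d\tilde F$ annihilates the vectors of Lemma \ref{linear}(2) with $S'=0$.

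If $U=0$, one more bracket with $H$ gives the entries of $\bv^T\bv$, and $d\tilde F$ annihilates all of $\ker d\Phi$. If $N>d$, then $\bx$ has rank $d$, so every $\delta\bx$ has the form $\bx C$. Every vector of $\ker d\Phi$ therefore differs from one with $S=S'=0$ by a vector of $\ker d\Phi$ with $\delta q=0$. The latter is tangent to a leaf by Lemma \ref{linear}(1). Again $d\tilde F$ annihilates $\ker d\Phi$. So $F$ is collective on an open set, and hence on $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{walls}]
Near a generic state at which $F$ is analytic we have $F=f(X,\mu)$. The derivative $\xi=\partial_\mu f$ takes values in $\mathfrak e$. Its components are coefficients in the expansion of $dF$ in terms of $dX,d\mu$. So by Cramer's rule $z\mapsto\xi_z$ is meromorphic on $M$.

\emph{Step 1: $\xi$ takes values in $\mathfrak k$.}
Fix a wall point for the $i$-th ball, and let $\Sigma\subset\E$ be the set of states over the nearby wall points. Transport along trajectories extends $F$, and with it $\xi$, to a neighborhood of every state of $\Sigma$ transversal to the wall. Choose $j$ with $F\circ R_{ij}=F$. Let $\Sigma_0\subset\Sigma$ consist of the transversal generic states at which $F$ is analytic and $\langle v,\nabla\rho_{ij}\rangle\neq0$. It is open in $\Sigma$. It is dense, because the trajectories through an open set of transversal states fill an open subset of $M$.

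Let $R$ be the wall reflection. It reflects $v$ in the hyperplane orthogonal to the vector $\nu$ whose only non-zero component is $\nu_i=n/m_i$. Both $R$ and $R_{ij}$ are homeomorphisms of $\Sigma$. They preserve the value of $F$ whenever a state and its image lie in $\Sigma_0$. Their product is a rotation in the plane spanned by $\nu$ and $\nabla\rho_{ij}$. The cosine of half its angle is a non-zero constant times $n\cdot(x_i-x_j)/\rho_{ij}$, which is nowhere locally constant as a function of $x_j$.

By Baire's theorem there is a dense set of $z\in\Sigma_0$ for which this angle is incommensurable with $\pi$ and the whole orbit under $R,R_{ij}$ lies in $\Sigma_0$. The orbit accumulates at $z$, so the derivative of $F$ along the rotation vanishes at $z$. A change of $v$ along $\nabla\rho_{ij}$ does not affect $\mu$, so this derivative equals
$$
\langle v,\nabla\rho_{ij}\rangle\ \xi_z(x_i)\cdot n .
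$$
By continuity, $\xi_z(x_i)\cdot n=0$ on all of $\Sigma_0$.

Now fix $z_1\in\Sigma_0$, with wall element $(x,n)$. The states near $z_1$ with $x_i=x$ belong to $\Sigma_0$. By Lemma \ref{linear}(3), $\Phi$ maps them onto a neighborhood of $\Phi(z_1)$. Since $\xi$ is locally a function of $\Phi$, the function $z\mapsto\xi_z(x)\cdot n$ vanishes in a full neighborhood of $z_1$. Therefore it vanishes on $M$. This holds for a dense set of wall elements, and hence for all of them. Thus $\xi_z\in\mathfrak k$.

\emph{Step 2: $\xi$ takes values in $\mathfrak g$.}
By Step 1, locally $F=f(X,J)$, where $J$ is the restriction of $\mu$ to $\mathfrak k$. The equation $\dot F=0$ reads
\begin{equation}\label{last}
\partial_Xf(X,J)\cdot P/m=(\xi U)(q),\qquad \xi=\partial_Jf(X,J).
\end{equation}
By confinement $\mathfrak k$ contains no non-zero translation. So by Lemma \ref{linear}(3) the functions $X,J,P$ are independent on $M$, and for $N>d$ so are $q,J,P$. In either case of (\ref{cases}) we may differentiate (\ref{last}) with respect to $P$, and we get $\partial_Xf=0$.

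Now $\xi$ depends only on $J$. If $N>d$, then for each fixed $J$ equation (\ref{last}) gives $\xi U=0$ on an open subset of $Q$, and hence on $Q$. If $U=0$ this is trivial. Thus $\xi\in\mathfrak g$, and $F$ is locally a function of the restriction of $\mu$ to $\mathfrak g$. So $F$ is classical.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{nosym} and \ref{round}]
Near a straight row the admissible set is given by the $N-1$ inequalities $\rho_{i,i+1}>r_i+r_{i+1}$, whose differentials are independent. Releasing all but two consecutive contacts gives the triple contacts required in (C). The gas is confined by Remark \ref{conf}. By Theorem \ref{main} it remains to find $\mathfrak g$.

A Killing field $Kx+e$ tangent to an open piece of a hyperplane with normal $n$ satisfies $Kn=0$ and $e\cdot n=0$. Since the normals span $\R^d$, we have $\mathfrak k=0$ for a polytope.

For an analytic container, $\partial D_i$ is parallel to its boundary, and $\xi(x)\cdot n$ is constant along each common normal line. So a field in $\mathfrak k$ is tangent to an open piece of the boundary, and by analyticity to all of it. Hence $\mathfrak k$ is the Lie algebra of the symmetry group of the container. This proves Corollary \ref{nosym}. For a round ball $\mathfrak g=\mathfrak k=\mathfrak{so}(3)$, and gravity reduces $\mathfrak g$ to the rotations about the vertical axis.
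\end{proof}

\section{\bf Proof of main Theorem \ref{main}}

The theorem follows from the next local statement.

\begin{proposition}\label{edge}
Let $F$ be an analytic first integral. If three balls have a triple contact, then their three pairs are equivalent.
\end{proposition}

\begin{proof}
Number the balls so that near the triple contact $Q=\{y_1>0,\ y_2>0\}$. Moving along the edge $\{y=0\}$, we may assume that $x_1,x_2,x_3$ are not collinear. We use the notation of Section \ref{coord}.

Complete $y=(y_1,y_2)$ to analytic coordinates $(y,s)$ on the configuration space. Let $t=(s,u)$ range over a small ball, so that $b=(y,t)$. Put $\omega=(\eta,p)/\sigma\in S^2$, and call $\omega=(0,1)$ the north pole. The reflection at the face $y_a=0$ fixes $b$ and $p$, and reflects $\eta$ in the line $\Pi\cap\ker dy_a$. In particular, all functions of $b$ are invariant under both reflections.

At $y=0$ we identify the variable $y$ with the vector $z\in\Pi$ given by $dy_a(z)=y_a$. Since $\dot y_a=dy_a(\eta)$, we then have $E=|\eta|E_0$, and $\ell$ is a non-zero multiple of $|\eta|\ell_0$. Suppose that a function is invariant under the reflections at the two faces. Then the lowest term of its Taylor series in $y$ is specular for each fixed $t$ and $|p|<\sigma$. By (\ref{dg}) and (\ref{angle}), $\varphi/\pi$ is irrational for a dense set of $t$.

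Expand
$$
F=\sum_{j\geq0}F_j(y,t,\omega),
$$
where $F_j$ is a homogeneous polynomial of degree $j$ in $y$. We claim that no $F_j$ depends on $\omega$. Suppose otherwise, and let $F_k$ be the first term that does. Denote by $F_k^+(y,t)$ its value at the north pole, and put
$$
G=F-(F_0+\dots+F_{k-1}+F_k^+).
$$
The function $G$ is invariant under the reflections, and its lowest term is $G_k=F_k-F_k^+\not\equiv0$. By $\dot F=0$ and Lemma \ref{dots}(1), $\dot G$ is affine in $\omega$. So every Taylor coefficient of $\dot G$ in $y$ is affine in $\omega$.

\emph{Step 1: the form of $G_k$.}
We first show that $EG_k=0$. This is trivial for $k=0$. For $k\geq1$, the term of order $k-1$ in $\dot G$ is $EG_k$. Hence
$$
EG_k=\gamma_0+\gamma_1\cdot\eta+\gamma_2p,
$$
where the $\gamma_i$ depend on $y,t$ only. The left side vanishes at both poles $\eta=0$, $p=\pm\sigma$. So $\gamma_0=\gamma_2=0$. Since $G_k$ vanishes at the north pole for all $y$, the left side is $O(|\eta|^2)$ there. So $\gamma_1=0$ as well.

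It follows that $G_k=B\ell^k$ away from the poles, with $B$ analytic in $(t,\omega)$. Apply Lemma \ref{wedge}(1) for a dense set of $t$. By continuity $B$ is independent of $\theta$, and since $B\not\equiv0$, the number $k$ is even.

\emph{Step 2: $B$ depends only on $t$.}
Regard $B=B(t,p/\sigma)$ as a function of $(b,p)$, and $\ell=y_1\dot y_2-y_2\dot y_1$ as a function on $\E$. On the face $y_a=0$ the reflection reverses $\dot y_a$, and therefore reverses $\ell$. Since $k$ is even, $B\ell^k$ is invariant under both reflections. Consequently
$$
G=B\ell^k+G'+O(|y|^{k+2}),
$$
where $G'$ is specular of degree $k+1$. The term of order $k$ in $\dot G$ gives
\begin{equation}\label{key}
EG'+\dot B\,\ell^k+kB\,\ell^{k-1}(y\wedge\ddot y)=\gamma_0+\gamma_1\cdot\eta+\gamma_2p,
\end{equation}
with new coefficients $\gamma_i(y,t)$. Here $\dot y$, $\ddot y$ and $\dot B$ are evaluated at $y=0$, and
\begin{equation}\label{acc}
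\ddot y_a=\Hess y_a(v,v)-\langle\nabla y_a,\nabla U\rangle .
\end{equation}

Fix $t$ with $\varphi/\pi$ irrational, and fix $|p|<\sigma$. By (\ref{acc}), $\ddot y$ has degree at most $2$ in $\theta$. So the third term of (\ref{key}) has degree at most $k+1$ in $\theta$, as does the right side. By Lemma \ref{dots}(2), the second term equals $\kappa|\eta|^2\partial_pB\,\ell^k\cos2\theta$ up to terms of degree at most $k+1$. Lemma \ref{wedge}(2) now gives $\partial_pB=0$. By continuity $B=B(t)$.

For $k=0$ this contradicts the choice of $k$. So from now on $k\geq2$.

\emph{Step 3: $B=0$.}
Since $B=B(t)$, the function $G'$ and equation (\ref{key}) are analytic on the whole sphere, including the poles. The left side of (\ref{key}) vanishes at both poles, so again $\gamma_0=\gamma_2=0$. The right side is therefore linear in $\dot y$.

Fix $t$ and use $\dot y$ as coordinates near the north pole. Let $V$ be the part of $G'$ of degree $k-1$ in $\dot y$, and let $\Lambda=\partial\ddot y/\partial\dot y$ at the pole. As $k\geq2$, the terms of degree $k$ in $\dot y$ in (\ref{key}) give
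$$
EV+c\,\ell^k+kB\,\ell^{k-1}(y\wedge\Lambda\dot y)=0,
$$
where $c$ is the value of $\dot B$ at the pole. By Lemma \ref{unique},
$$
V=-\tfrac k2\,B\,\ell^{k-1}(y\wedge\Lambda y).
$$
The reflections act linearly on $\dot y$, so $V$ inherits from $G'$ the invariance on both faces. On the other hand $k-1$ is odd, so the formula shows that $V$ changes sign there. Hence $V$ vanishes for $y_1=0$ and for $y_2=0$, that is,
\begin{equation}\label{off}
B\Lambda_{12}=B\Lambda_{21}=0 .
\end{equation}

We compute these two entries. Let $v_0=\sigma e_3+\sum u_je_j$ be the velocity at the pole, and let $(g^{aa'})$ be the inverse of the Gram matrix of $\nabla y_1,\nabla y_2$. Near the pole
$$
v=v_0+\sum_{a,a'}g^{aa'}\dot y_a\nabla y_{a'}+O(|\dot y|^2).
$$
By (\ref{gram}), $|\nabla y_a|$ is constant, so $\Hess y_a(\cdot,\nabla y_a)=0$. Then (\ref{acc}) gives
$$
\Lambda_{12}=2g^{22}\Hess y_1(v_0,\nabla y_2),\qquad
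\Lambda_{21}=2g^{11}\Hess y_2(v_0,\nabla y_1).
$$
Using (\ref{dg}) we obtain
$$
\frac{\Lambda_{12}}{2g^{22}}+\frac{\Lambda_{21}}{2g^{11}}=dg(v_0)=\sigma\,dg(e_3)\neq0 .
$$
So (\ref{off}) forces $B=0$ for every $t$, contrary to $G_k\not\equiv0$. The claim is proved.

Since $F$ is analytic across the edge, it depends only on $b$ on a non-empty open subset of $M$. The fields $\Omega_{12,23}$ and $\Omega_{12,13}$ preserve $b$. So they annihilate $F$ on this subset, and hence on $M$.
\end{proof}

We can now prove Theorem \ref{main}. Number the balls as in (C). By Proposition \ref{edge}, all pairs among the first three balls are equivalent. Suppose that this holds for the first $k-1$ balls. The triple contact of the $k$-th ball with two earlier balls $i,j$ gives $ik\sim ij$. For any other $l<k$ we then have $li\sim ik$, and Lemma \ref{closure} gives $lk\sim li$. By induction all pairs are equivalent.

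By Proposition \ref{collective}, $F$ is collective. Moreover, $F$ is constant on the orbits of $\Omega_{ij,jk}$, and a state and its image under $R_{ij}$ lie on the same orbit. So $F\circ R_{ij}=F$ for all pairs. By Proposition \ref{walls}, $F$ is classical. \qed

\begin{remark}
Confinement was used only in the last sentence. Without it, under the remaining hypotheses of Theorem \ref{main}, every analytic first integral is still functionally dependent on the center of mass, the total momentum and the total angular momentum.
\end{remark}

\section{Proofs of Lemmas \ref{wedge} and \ref{unique}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{wedge}]
1. A homogeneous polynomial annihilated by $E_0$ has the form $G=\beta(\theta)\ell_0^k$. On each line $e^{\pm i\varphi}\R$ the corresponding reflection reverses $\ell_0$. Hence
$$
\beta(\pm2\varphi-\theta)=(-1)^k\beta(\theta).
$$
So $\beta$ has the incommensurable periods $4\varphi$ and $2\pi$, and is constant. For odd $k$ the constant is zero.

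2. We first show that $G$ is a trigonometric polynomial in $\theta$. The function
$$
G^0(z,\theta)=\int_{-\operatorname{Re}(\bar ze^{i\theta})}^{0}(E_0G)(z+se^{i\theta},\theta)\,ds
$$
is a homogeneous polynomial of degree $k+1$ in $z,\bar z$ and a trigonometric polynomial in $\theta$. It satisfies $E_0G^0=E_0G$. Therefore $G=G^0+\beta(\theta)\ell_0^{k+1}$ with $\beta$ smooth. Specularity at $z=e^{\pm i\varphi}$ shows that
$$
\sin^{k+1}(\theta\mp\varphi)\,\big(\beta(\theta)+\beta(\pm2\varphi-\theta)\big)
$$
are trigonometric polynomials. They vanish to order $k+1$ at both zeros of the sine, so they are divisible by its $(k+1)$-st power. Hence $\beta(\theta)+\beta(\pm2\varphi-\theta)$ are trigonometric polynomials, and so is $\beta(\theta+4\varphi)-\beta(\theta)$. Since $e^{4ij\varphi}\neq1$ for $j\neq0$, only finitely many Fourier coefficients of $\beta$ are non-zero.

Write $G=\sum G_j(z)e^{ij\theta}$, a finite sum. As $G$ is real, specularity means that
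\begin{equation}\label{real}
G_j(e^{\pm i\varphi})\,e^{\pm ij\varphi}\in\R\qquad\text{for all }j .
\end{equation}
The $j$-th harmonic of $E_0G$ is $\partial_zG_{j-1}+\partial_{\bar z}G_{j+1}$.

Suppose that the highest non-zero coefficient $G_l$ has $l\geq k+2$. The harmonic $l+1$ of $E_0G$ vanishes, so $\partial_zG_l=0$ and $G_l=a\bar z^{k+1}$ with $a\neq0$. By (\ref{real}), both numbers $ae^{\pm i(l-k-1)\varphi}$ are real. This is impossible, as $\varphi/\pi$ is irrational. So $G_j=0$ for $j\geq k+2$.

The harmonic $k+2$ of the equation now gives
$$
\partial_zG_{k+1}=c'\bar z^k,\qquad c'=\tfrac12(2i)^{-k}c,
$$
and $c'$ is real because $k$ is even. Thus $G_{k+1}=c'z\bar z^k+a\bar z^{k+1}$ for some $a\in\mathbb C$. By (\ref{real}), both numbers $c'e^{\pm2i\varphi}+a$ are real. Their difference is $2ic'\sin2\varphi$, so $c'=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unique}]
We have $E\ell=0$ and
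$$
E(y\wedge\Lambda y)=2\,y\wedge\Lambda\dot y-(\tr\Lambda)\,\ell .
$$
So for $V'=V-\frac12\ell^{k-1}(y\wedge\Lambda y)$ the polynomial $EV'$ is a constant multiple of $\ell^k$. Hence $E^2V'=0$.

The operators $E=\dot y\cdot\partial_y$ and $y\cdot\partial_{\dot y}$ generate a representation of $\mathfrak{sl}_2$ on the finite-dimensional space of forms of degree $2k$ in $(y,\dot y)$. The raising operator is $E$, and the weight is the degree in $\dot y$ minus the degree in $y$. Thus $V'$ has weight $-2$. In a finite-dimensional representation of $\mathfrak{sl}_2$, the operator $E^2$ maps the space of weight $-2$ isomorphically onto the space of weight $2$. Therefore $V'=0$.
\end{proof}

\end{document}
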